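\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\St}{St}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cyclic blocks of finite reductive groups]
{On the source algebras of cyclic blocks of finite reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The source algebra of a $p$-block $\bB$ with cyclic defect group is determined
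by its signed Brauer tree and an endo-permutation module $W(\bB)$. Hiss and
Lassueur computed $W(\bB)$ for the classical groups and odd~$p$. We prove one
formula for $W(\bB)$ which holds for every finite reductive group, every
central quotient of it, and every non-defining prime, including the bad primes
and $p=2$. We then list the modules which arise from the exceptional groups
for odd~$p$, and from the quasisimple central quotients of finite reductive
groups for $p=2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$ and an algebraically closed field $k$ of characteristic~$p$.
Let $\bB$ be a block of a finite group algebra over $k$ whose defect group $D$
is cyclic of order $p^l>1$, and let $D_j$ be the subgroup of $D$ of
order~$p^j$. Linckelmann \cite{Li96} showed that three data determine the
source algebra of~$\bB$: the embedded Brauer tree, a sign function on its
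vertices, and an endo-permutation $kD$-module $W(\bB)$. This module is labelled
by a subset $A(\bB)$ of $\{1,\ldots,l-1\}$, which is empty exactly when
$W(\bB)\cong k$. If $p=2$, the index $l-1$ is not used.

Hiss and Lassueur asked for the modules $W(\bB)$ of the quasisimple groups
\cite[Questions~1.1(c)]{HL1}, and have studied this question for odd~$p$.
In \cite{HL1} they reduce it to groups of Lie type in non-defining
characteristic. In \cite[Theorem~3.6.4 and Corollary~4.1.4]{HL2} they pass from
the symplectic and spin groups to the general linear and unitary groups, and
compute $W(\bB)$ for the latter. The central quotients of the special linear
and unitary groups are settled in \cite{HL3}. A fourth part, on the exceptional
groups for odd~$p$, is announced in \cite{HL2}; we have not seen it.

Our main result removes the restrictions on both the group and the prime. Let
$\bG$ be any connected reductive group in characteristic different from~$p$,
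with a Steinberg morphism~$F$, and let $\bB$ be a cyclic block of any central
quotient of~$\bG^F$. Write $\bC_j$ for the connected centralizer in $\bG$ of
the preimage of~$D_j$. Theorem~\ref{Main} states that
\[
j\in A(\bB)\iff\text{the relative ranks of $\bC_j$ and $\bC_{j+1}$ differ in parity.}
\]
Thus $W(\bB)$ depends only on the subgroup~$D$, and not on the block. If $F$
defines an $\mathbb{F}_q$-structure, $p$ is odd and $e$ is the order of $q$
modulo~$p$, the condition becomes
\[
e\text{ is even}\quad\text{and}\quad(\dim\bC_j-\dim\bC_{j+1})/e\text{ is odd}.
\]
See Theorem~\ref{Dimensions}, which also covers $p=2$.

The idea of reading off $W(\bB)$ from signs of character values is taken from
\cite{HL1}. The link with relative ranks is made in \cite[Lemma~2.5.7]{HL2} for
Deligne--Lusztig characters, and it is applied there to Brou\'e's regular
blocks \cite{Br90}. Our new ingredient is Theorem~\ref{Nilpotent}. Every
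nilpotent block of a finite reductive group, cyclic or not, contains exactly
one character from a Lusztig series with a $p'$-label, and the generalized
decomposition numbers of this character are the signs of the Steinberg
character. The existence of a character in such a series is due to Hiss
\cite{Hi90}. For $\bG^F$ itself and good primes not dividing
$|Z(\bG)/Z^\circ(\bG)|$, its uniqueness follows from the basic sets of
\cite{GH91,Ge93}. Our proof uses neither a classification of blocks nor a case
distinction.

Section~2 collects the preliminaries, and Section~3 contains the general
theorems. In Section~4 we evaluate the formula. For the exceptional groups and
odd~$p$, the non-empty sets $A(\bB)$ are $\{1\}$, $\{l-1\}$ and $\{1,l-1\}$ for
$p=3$, and $\{l-1\}$ for $p=7$; no other prime contributes
(Theorem~\ref{Exceptional}). The examples for $p=7$ live in $E_7(q)$ and
$E_8(q)$. They correct the statement, reported in the introduction of
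\cite{HL2}, that only $p=3$ and $p=5$ can contribute. For $p=2$ and $\bG$
simple, the non-empty sets are the singletons and $\{1,2\}$
(Theorem~\ref{Two}). For $p=2$ we do not consider quasisimple groups other than
these central quotients.

\section{Preliminaries}

Let $(K,\cO,k)$ be a sufficiently large $p$-modular system. The Sylow
$p$-subgroup of a finite abelian group $T$ is denoted by~$T_p$.

\subsection{The invariant $W(\bB)$}
Let $D$ be cyclic of order $p^l>1$, and let $\Omega_{D/D_j}(k)$ be the kernel
of the augmentation map $k[D/D_j]\to k$. Put
\[
\Lambda:=\{\,j\mid 1\le j<l,\ p^{l-j}>2\,\}.
\]
For $A\subseteq\Lambda$, let $W_D(A)$ be the indecomposable summand with vertex
$D$ of $\bigotimes_{j\in A}\Omega_{D/D_j}(k)$. By Dade's classification
\cite{Da78}, these modules are pairwise non-isomorphic. They exhaust the
indecomposable endo-permutation $kD$-modules with vertex $D$ on which $D_1$
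acts trivially.

Let $\bB$ be a block of a finite group $H$ with defect group~$D$. The simple
modules of its Brauer correspondent in $N_H(D_1)$ have vertex $D$ and a common
source $W(\bB)$, which is a module of this kind; see
\cite[Subsection~2.4]{HL1}. We define $A(\bB)\subseteq\Lambda$ by
$W(\bB)\cong W_D(A(\bB))$. If $D_1\le Z(H)$, then $\bB$ is nilpotent.

\subsection{Nilpotent blocks}
Let $\bc$ be a nilpotent block of $H$ with an arbitrary defect group~$D$. Let
$\mathcal{R}$ represent the conjugacy classes of $\bc$-Brauer elements
$(u,\bb)$; so $u$ is a $p$-element and $\bb$ is a block of $C_H(u)$ inducing
to~$\bc$. By \cite[Theorem~1.2]{BP80}, each $\bb$ has a single irreducible
Brauer character~$\varphi_\bb$. Its Cartan invariant $c_\bb$ is therefore the
order of a defect group of~$\bb$, and $\varphi_\bb$ has height zero. Moreover,
$\mathcal{R}$ is in bijection with the conjugacy classes of~$D$, in such a way
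that $c_\bb=|C_D(u)|$. Hence
\begin{equation}\label{ClassEq}
(c_\bb\,\varphi_\bb(1))_p=|C_H(u)|_p,\qquad
\sum_{(u,\bb)\in\mathcal{R}}\frac1{c_\bb}=1.
\end{equation}

For a class function $\psi$ on $H$, let $\psi_\bc$ be its orthogonal projection
onto the span of $\Irr(\bc)$. Let $d_{u,\bb}(\psi)$ be the coefficient of
$\varphi_\bb$ in the function $s\mapsto\psi(us)$ on the $p$-regular elements of
$C_H(u)$. Brauer's second main theorem and the orthogonality relations give
$d_{u,\bb}(\psi)=d_{u,\bb}(\psi_\bc)$ and
\begin{equation}\label{Norm}
\langle\psi_\bc,\psi_\bc\rangle=
\sum_{(u,\bb)\in\mathcal{R}}\frac{|d_{u,\bb}(\psi)|^2}{c_\bb}.
\end{equation}

For odd $p$, the next lemma is essentially \cite[Lemmas~3.2 and~3.3]{HL1}.

\begin{lem}\label{Signs}
Suppose that $D$ is cyclic of order $p^l$ and that the simple $\bc$-module has
source $W_D(A)$. Let $\chi\in\Irr(\bc)$ be such that all $d_{u,\bb}(\chi)$ are
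real. Let $u\in D$ have order $p^i$, where $i<l$ if $p=2$, and let $(u,\bb)$
lie in a maximal $\bc$-Brauer pair with first component~$D$. Then
$d_{u,\bb}(\chi)$ has the sign $(-1)^{|\{j\in A\,\mid\,j<i\}|}$.
\end{lem}
\begin{proof}
Let $f$ be a source idempotent belonging to the maximal Brauer pair, and let
$M$ be an $\cO H$-lattice affording~$\chi$. By Puig's theorem \cite{Pu88},
$f\cO Hf\cong\End_\cO(V)\otimes\cO D$ as interior $D$-algebras, where $V$ is an
endo-permutation lattice lifting $W_D(A)$. As $D$ is abelian, we may twist $V$
by a linear character so that $fM\cong V$. Write $\rho$ for the character
of~$V$.

Decompose $f$ into primitive idempotents of $(\cO H)^{\langle u\rangle}$. In
the trace of $u$ on $fM$, the non-local ones contribute zero. The local ones,
of which there is at least one, each contribute $d_{u,\bb}(\chi)$; see
\cite[Section~43]{Th95}. So $\rho(u)$ is a positive multiple of
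$d_{u,\bb}(\chi)$. This holds for all $u\in D$, so $\rho$ is real.

Let $V'$ be the tensor product of the augmentation kernels of $\cO[D/D_j]$ for
$j\in A$. The character of the $j$th factor is positive on $D_j$ and equals
$-1$ elsewhere. Hence the character $\rho'$ of $V'$ has the asserted sign
at~$u$. The endo-permutation lattice $N:=V\otimes V'^*$ has $k$ as a summand of
its reduction. Endomorphisms of this reduction lift, so $N$ has a summand of
rank one, with character~$\eta$, say. Then $N\otimes\eta^{-1}$ is a summand of
$N\otimes N^*$, and so it is a permutation lattice with a trivial summand.
Thus $\rho\rho'\eta^{-1}$ is positive on~$D$. It follows that $\eta$ is real.
Hence $\eta(u)=1$, and $\rho(u)$ and $\rho'(u)$ have the same sign.
\end{proof}

\subsection{Finite reductive groups}\label{Reductive}
From now on, $\bG$ is a connected reductive group over an algebraic closure of
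$\mathbb{F}_r$, where $r\ne p$, and $F$ is a Steinberg morphism of~$\bG$. We
put $G:=\bG^F$, and similarly for other $F$-stable subgroups. We fix
$Y\le Z(\bG)^F$ and write $\bar G:=G/Y$. If $\bT$ is an $F$-stable maximal
torus, we write $\bar T:=T/Y$. Functions on $\bar G$ and $\bar T$ are
identified with their inflations.

As usual, $\varepsilon_\bG$ is $-1$ raised to the relative rank of~$\bG$. A
preimage $\hat u\in G$ of a $p$-element $u\in\bar G$ is semisimple, and
$\bC(u):=C^\circ_\bG(\hat u)$ depends only on $\langle u\rangle$.

For $\theta\in\Irr(\bar T)$, the Deligne--Lusztig character
$R_\bT^\bG(\theta)$ is a generalized character of~$\bar G$. Let
$\cE(\bar G,p')$ be the set of irreducible constituents of all
$R_\bT^\bG(\theta)$ with $\theta\in\Irr(\bar T)$ of $p'$-order. We use three
standard facts.

\begin{itemize}
\item[(R1)] If $h$ is a class function on $G$ whose value at $g$ depends only
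on the semisimple part $g_s$, then
$h\cdot R_\bT^\bG(\theta)=R_\bT^\bG(h|_T\cdot\theta)$. This is immediate from
the character formula \cite[Theorem~7.2.8]{Ca85}.
\item[(R2)] If $\theta$ and $\theta'$ have different orders, they are not
geometrically conjugate. So $R_\bT^\bG(\theta)$ and $R_{\bT'}^\bG(\theta')$
have no common irreducible constituent \cite[Theorem~7.3.8]{Ca85}.
\item[(R3)] The Steinberg character $\St$ is a linear combination of the
$R_\bT^\bG(1)$, and it vanishes on non-semisimple elements. For a $p$-element
$u\in\bar G$ we have
$\St(u)=\varepsilon_\bG\varepsilon_{\bC(u)}|\bC(u)^F|_r$. See
\cite[Corollary~7.6.6 and Theorem~6.5.9]{Ca85}.
\end{itemize}

Let $\theta\in\Irr(\bar T)$ have $p'$-order, and let $\lambda$ run through the
characters of $\bar T$ of $p$-power order. By (R1),
\begin{equation}\label{Projective}
\sum_\lambda R_\bT^\bG(\theta\lambda)(g)=
\begin{cases}
|\bar T_p|\,R_\bT^\bG(\theta)(g),&\text{if $g\in\bar G$ is $p$-regular},\\
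0,&\text{otherwise}.
\end{cases}
\end{equation}

\section{The general formula}

\subsection{Nilpotent blocks of finite reductive groups}
In this subsection the defect group need not be cyclic.

\begin{thm}\label{Nilpotent}
Let $\bc$ be a nilpotent block of $\bar G$ with defect group~$D$.

{\rm (a)} The set $\Irr(\bc)\cap\cE(\bar G,p')$ has exactly one element~$\chi$.

{\rm (b)} For every $\bc$-Brauer element $(u,\bb)$ we have
$d_{u,\bb}(\chi)=\varepsilon_\bG\varepsilon_{\bC(u)}$.

{\rm (c)} If $\chi$ occurs in $R_\bT^\bG(\theta)$, then $|\bar T_p|=|D|$. If
moreover $D$ is cyclic, then $D$ is conjugate to $\bar T_p$.
\end{thm}
\begin{proof}
For $\chi\in\Irr(\bc)$, let $d_\chi:=d_{1,\bc}(\chi)$ be its decomposition
number, a positive integer. Put $S:=\Irr(\bc)\cap\cE(\bar G,p')$ and
\[
\Phi:=\sum_{\chi\in\Irr(\bc)}d_\chi\chi,\qquad
\Psi:=\sum_{\chi\in S}d_\chi\chi,\qquad n:=\sum_{\chi\in S}d_\chi^2.
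\]
Then $\Phi$ is the projective indecomposable character of~$\bc$. We have
$d_{1,\bc}(\Phi)=|D|$ and $d_{1,\bc}(\Psi)=n=\langle\Psi,\Psi\rangle$.

Let $\theta\in\Irr(\bar T)$ have $p'$-order, and let $\Pi$ be the sum
in~(\ref{Projective}). As $\Pi$ vanishes on the $p$-singular elements,
$\Pi_\bc=m\Phi$ for some scalar~$m$. By (R2), the terms with $\lambda\ne1$ have
no constituent in $\cE(\bar G,p')$, whereas all constituents of
$R_\bT^\bG(\theta)$ lie in this set. Hence
\begin{equation}\label{Multiple}
R_\bT^\bG(\theta)_\bc=m\Psi.
\end{equation}
Applying $d_{1,\bc}$ to~(\ref{Projective}) gives
\begin{equation}\label{Index}
m|D|=m\,n\,|\bar T_p|.
\end{equation}

Next let $\Xi$ be the class function on $\bar G$ which agrees with $\St$ on the
$p$-elements and vanishes elsewhere. Then $\Xi=h\cdot\St$, where $h(g)=1$ if
$g_sY$ is a $p$-element and $h(g)=0$ otherwise. The restriction of $h$ to a
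torus is the characteristic function of~$\bar T_p$, and this is a linear
combination of characters of $\bar T$ of $p'$-order. By (R1) and (R3), $\Xi$ is
a linear combination of characters $R_\bT^\bG(\theta)$ with
$\theta\in\Irr(\bar T)$ of $p'$-order. So~(\ref{Multiple}) shows that $\Xi_\bc$
is a scalar multiple of~$\Psi$.

On the other hand, on the $p$-regular elements of $C_{\bar G}(u)$, the function
$s\mapsto\Xi(us)$ is $\St(u)/|C_{\bar G}(u)|$ times the regular character.
Therefore
\[
d_{u,\bb}(\Xi)=\frac{\St(u)\,c_\bb\,\varphi_\bb(1)}{|C_{\bar G}(u)|}.
\]
By (\ref{ClassEq}) and (R3), this is a rational number of $p$-adic valuation
zero and of sign $\varepsilon_\bG\varepsilon_{\bC(u)}$. In particular
$\Xi_\bc\ne0$. So $S$ is not empty, and $m\ne0$ for some pair $(\bT,\theta)$.
By~(\ref{Index}), $n$ is a power of~$p$.

Since $\Psi$ and $\Xi_\bc$ are proportional,
\[
d_{u,\bb}(\Psi)=n\cdot d_{u,\bb}(\Xi)/d_{1,\bc}(\Xi).
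\]
The left hand side is an algebraic integer. The right hand side is rational and
has the same $p$-adic valuation as~$n$. Thus $d_{u,\bb}(\Psi)$ is a non-zero
integer divisible by~$n$, of sign $\varepsilon_\bG\varepsilon_{\bC(u)}$. Now
(\ref{Norm}) and~(\ref{ClassEq}) yield
\[
n=\sum_{(u,\bb)\in\mathcal{R}}\frac{d_{u,\bb}(\Psi)^2}{c_\bb}
\ \ge\ n^2\sum_{(u,\bb)\in\mathcal{R}}\frac1{c_\bb}=n^2.
\]
Hence $n=1$, so that $\Psi=\chi$ is irreducible. Equality holds throughout, so
$d_{u,\bb}(\chi)=\pm1$. This proves (a) and~(b).

If $\chi$ occurs in $R_\bT^\bG(\theta)$, then $\theta$ has $p'$-order by (R2),
and $m\ne0$. So $|\bar T_p|=|D|$ by~(\ref{Index}). Let $D=\langle t\rangle$. By
(b) and~(\ref{Multiple}), $R_\bT^\bG(\theta)$ does not vanish identically on
the $p$-section of~$t$. Applying (R1) to the characteristic function of this
section, we see that $t$ is conjugate to an element of~$\bar T$.
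\end{proof}

\subsection{Cyclic blocks}
Let $\bB$ be a block of $\bar G$ with a cyclic defect group
$D=\langle t\rangle$ of order $p^l>1$. Put $\bC_j:=\bC(t^{p^{l-j}})$ for
$0\le j\le l$, so that $\bG=\bC_0\ge\bC_1\ge\cdots\ge\bC_l$. This notation is
kept for the rest of the paper. The following theorem is our main result.

\begin{thm}\label{Main}
We have $W(\bB)\cong W_D(A)$, where
\[
A=\{\,j\in\Lambda\mid\varepsilon_{\bC_j}\ne\varepsilon_{\bC_{j+1}}\,\}.
\]
Moreover, $D=\bar T_p$ for some $F$-stable maximal torus $\bT$ of~$\bG$.
\end{thm}
\begin{proof}
A preimage of $t$ lies in a maximal torus of~$\bG$. This torus contains $Y$ and
lies in~$\bC_1$. Hence $H:=\bC_1^F/Y$ contains~$D$. Also $H$ centralizes $D_1$
and is normal in $N:=N_{\bar G}(D_1)$.

Take a simple module in the Brauer correspondent of $\bB$ in~$N$. Its
restriction to $H$ is semisimple. So it has a simple summand $M$ such that
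$W(\bB)$ is a summand of the restriction of $M$ to~$D$. The block $\bc$ of $H$
containing $M$ is covered by a block with defect group~$D$, and so its defect
groups have order at most~$|D|$. As $W(\bB)$ has vertex~$D$, it follows that
$D$ is a vertex of $M$ and a defect group of~$\bc$, and that $W(\bB)$ is a
source of~$M$. Since $D_1\le Z(H)$, the block $\bc$ is nilpotent.

Apply Theorem~\ref{Nilpotent} to $\bC_1$, $Y$ and~$\bc$. Part~(c) gives the
last assertion. If $u\in D$ has order $p^i>1$, the connected centralizer of
$\hat u$ in $\bC_1$ is~$\bC_i$. So part~(b) and Lemma~\ref{Signs} give
\[
(-1)^{|\{j\in A(\bB)\,\mid\,j<i\}|}=\varepsilon_{\bC_1}\varepsilon_{\bC_i}
\]
for $1\le i\le l$, where $i<l$ if $p=2$. For $j\in\Lambda$, compare the cases
$i=j$ and $i=j+1$.
\end{proof}

\subsection{Counting roots}
Fix $\bT$ as in Theorem~\ref{Main}. Let $X$ be its character group and
$\Sigma\subseteq X$ the root system of~$\bG$. Roots are trivial on~$Y$, so they
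can be evaluated at~$t$. For $0\le j<l$, put
\[
\Sigma_j:=\{\,\alpha\in\Sigma\mid\alpha(t)\text{ has order }p^{l-j}\,\}.
\]
These are the roots of $\bC_j$ which are not roots of $\bC_{j+1}$. Thus
\[
|\Sigma_j|=\dim\bC_j-\dim\bC_{j+1}.
\]

In this subsection, $F$ is the Frobenius morphism of an
$\mathbb{F}_q$-structure. Then $F$ acts on $X$ as $q\tau$, where $\tau$ has
finite order and permutes~$\Sigma$. We have
\begin{equation}\label{Frobenius}
\alpha(t)=(\tau\alpha)(t)^q\qquad(\alpha\in\Sigma).
\end{equation}
A $\tau$-orbit $O\subseteq\Sigma$ is called \emph{symmetric} if $O=-O$. It then
has even length~$2m$, and $\tau^m\alpha=-\alpha$ for $\alpha\in O$. Part~(a) of
the next lemma is a form of a well-known sign formula.

\begin{lem}\label{Orbits}
Let $j\in\Lambda$, and let $e_j$ be the order of $q$ modulo $p^{l-j}$.

{\rm (a)} We have $j\in A(\bB)$ if and only if $\Sigma_j$ contains an odd
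number of symmetric orbits.

{\rm (b)} If $\Sigma_j$ contains a symmetric orbit of length $2m$, then
$q^m\equiv-1\pmod{p^{l-j}}$.

{\rm (c)} Suppose that $-1$ is a power of $q$ modulo $p^{l-j}$. If
$\Sigma'\subseteq\Sigma_j$ is stable under $\tau$ and $-1$, then the number of
symmetric orbits in $\Sigma'$ is congruent to $|\Sigma'|/e_j$ modulo~$2$.
\end{lem}
\begin{proof}
(a) Let $\bC$ be one of the groups $\bC_i$, and choose a positive system for
it. Write $\tau=w\tau_0$, where $w$ lies in the Weyl group of $\bC$ and
$\tau_0$ preserves the positive system. The relative ranks of $\bT$ and $\bC$
are the dimensions of the fixed spaces of $\tau$ and~$\tau_0$. So
$\varepsilon_\bT=\det(-\tau)$ and $\varepsilon_\bC=\det(-\tau_0)$. Hence
$\varepsilon_\bC\varepsilon_\bT=\det w=(-1)^s$, where $s$ is the number of
positive roots of $\bC$ which $\tau$ makes negative.

Around any orbit, the changes from positive to negative are as numerous as the
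changes from negative to positive. So a pair of orbits $O\ne-O$ contributes an
even number to~$s$. A symmetric orbit contributes the number of sign changes on
the way from $\alpha$ to $-\alpha$, which is odd. Thus $s$ has the parity of
the number of symmetric orbits of roots of~$\bC$. Now apply Theorem~\ref{Main}.

(b) This follows from (\ref{Frobenius}).

(c) By (\ref{Frobenius}), every orbit in $\Sigma_j$ has length divisible
by~$e_j$. So the non-symmetric orbits in $\Sigma'$ have total length divisible
by~$2e_j$. As $p^{l-j}>2$, part~(b) shows that a symmetric orbit has
$m\equiv e_j/2\pmod{e_j}$. Its length is therefore an odd multiple of~$e_j$.
\end{proof}

\begin{thm}\label{Dimensions}
Let $F$ be the Frobenius morphism of an $\mathbb{F}_q$-structure. Let
$j\in\Lambda$ and put $\delta_j:=\dim\bC_j-\dim\bC_{j+1}$.

{\rm (a)} Let $p$ be odd, and let $e$ be the order of $q$ modulo~$p$. Then
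$j\in A(\bB)$ if and only if $e$ is even and $\delta_j/e$ is odd.

{\rm (b)} Let $p=2$. Then $j\in A(\bB)$ if and only if
$q\equiv-1\pmod{2^{l-j}}$ and $\delta_j/2$ is odd.
\end{thm}
\begin{proof}
For odd $p$, the quotient $e_j/e$ is a power of~$p$, and $-1$ is a power of $q$
modulo $p^{l-j}$ exactly when $e$ is even. For $p=2$ we have $l-j\ge2$. So $-1$
is a power of $q$ modulo $2^{l-j}$ exactly when $q\equiv-1$, and then $e_j=2$.
Now use Lemma~\ref{Orbits}.
\end{proof}

For a classical group, the numbers $\delta_j$ can be read off from the
eigenvalues of $\hat t$ on the natural module. No reduction to another group is
needed.

\begin{exmp}
Let $\bar G=\mathrm{GU}_n(q)$ with $p$ odd and $(q+1)_p=p^a>1$, so that $e=2$.
By \cite[Corollary~3.6.2]{HL2}, $D$ is the Sylow $p$-subgroup of a cyclic torus
of order $q^n-(-1)^n$. Then $\bC_a=\bG$ and $\dim\bC_{a+i}=n^2/p^i$, so that
\[
\frac{\delta_{a+i}}2=\frac{n^2}{p^{i+1}}\cdot\frac{p-1}2\qquad(0\le i<l-a).
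\]
Hence $A(\bB)=\{a,\ldots,l-1\}$ if $n$ is odd and $p\equiv-1\pmod4$, and
$A(\bB)=\emptyset$ otherwise. For $\mathrm{GL}_n(q)$ with $p\mid q-1$ we have
$e=1$ and $A(\bB)=\emptyset$. This recovers \cite[Corollary~4.1.4]{HL2}.
\hfill$\Box$
\end{exmp}

\section{The quasisimple groups of Lie type}

In this section $\bG$ is simple and simply connected. We keep the notation of
Section~3, and use $q$ and $\tau$ whenever $F$ is a Frobenius morphism.

\subsection{Consequences of cyclicity}
Let $\hat D_i$ be the preimage of $D_i$ in~$T_p$, and let $|Y_p|=p^y$. An
\emph{$F$-simple factor} of $\bC_i$ is the product of the $F$-conjugates of one
of its simple components.

\begin{lem}\label{Centre}
Let $1\le i\le j<l$, and let $\bK$ be an $F$-simple factor of $\bC_i$ with a
root in~$\Sigma_j$. Let $P$ be the Sylow $p$-subgroup of $(\bT\cap\bK)^F$. Then
$|P|\ge p^{l-j}$ and $P\cap\hat D_i\le Z(\bK)^F$. In particular, $Z(\bK)^F$ has
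an element of order $p^h$ whenever $0\le h\le\min\{i,\,l-j-y\}$.
\end{lem}
\begin{proof}
The tori $\bT\cap\bK$ and $\bT/C_\bT(\bK)$ are $F$-equivariantly isogenous, so
they have equally many $F$-fixed points. The roots of $\bK$ are characters of
the second torus, so the image of $\hat t$ in it has order divisible by
$p^{l-j}$. This proves the first claim. The second holds because $\hat D_i$
centralizes~$\bC_i$. Finally, the image of $P$ in the cyclic group $D$ has
order at least $p^{l-j-y}$, and hence contains~$D_h$.
\end{proof}

We also use the following standard fact \cite{BM92}. Let $\phi_d$ be the $d$th
cyclotomic polynomial.
\begin{itemize}
\item[(T)] If a primitive $d$th root of unity is an eigenvalue of $\tau$ with
multiplicity~$\mu$, then $T$ has a subgroup isomorphic to
$(\ZZ/\phi_d(q))^\mu$.
\end{itemize}
The roots of type $A_{n-1}$ are written as $\epsilon_i-\epsilon_{i'}$. The next
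lemma will be applied to the map $\alpha\mapsto\alpha(t)$.

\begin{lem}\label{Lattice}
Let $\sigma$ be an automorphism of finite order of a lattice~$L$. Let $\xi$ be
a homomorphism from $L$ onto a cyclic $p$-group such that
$\xi(\alpha)=\xi(\sigma\alpha)^Q$ for all $\alpha\in L$, where
$Q\equiv1\pmod p$.

{\rm (a)} If $\sigma$ has $p'$-order, then $\xi\circ\sigma=\xi$, and $\xi$ is
trivial on every vector whose $\sigma$-orbit has sum zero.

{\rm (b)} Suppose that $p$ is odd, $L$ is the root lattice of type $A_{p-1}$,
$\sigma$ is a $p$-cycle and $\xi\ne1$. Then $\xi(\alpha)$ has order $p$ for
every root~$\alpha$.
\end{lem}
\begin{proof}
(a) The $Q$th power map on $\xi(L)$ has both $p$-power order and $p'$-order, so
it is the identity. The second claim follows, as the orbits have $p'$-length.

(b) The map $\xi$ factors through $L/(1-Q\sigma)L$. This group has order
$|1+Q+\cdots+Q^{p-1}|$, whose $p$-part is~$p$. So $\xi(L)$ has order~$p$ and
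$\xi\circ\sigma=\xi$. Numbering along the cycle, we get
$\xi(\epsilon_i-\epsilon_{i'})=x^{i'-i}$ for a generator $x$ of~$\xi(L)$.
\end{proof}

\subsection{A family of examples}
The first lemma is a case of Brou\'e's description of regular blocks
\cite{Br90}; see also \cite[Corollary~2.5.17]{HL2}. We include a short proof.

\begin{lem}\label{Regular}
Let $\bT$ be an $F$-stable maximal torus with $T_p$ cyclic. If some
$\theta\in\Irr(T)$ of $p'$-order is in general position, then $T_p$ is a defect
group of a block of~$G$.
\end{lem}
\begin{proof}
Let $\lambda$ be as in (\ref{Projective}), with $Y=1$. The characters
$\chi_\lambda:=\varepsilon_\bG\varepsilon_\bT R_\bT^\bG(\theta\lambda)$ are
irreducible and distinct. They have degree $|G|_{r'}/|T|$ and agree on the
$p$-regular elements. By~(\ref{Projective}), the sum of their central
idempotents lies in~$\cO G$. So they form a block, whose defect groups have
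order~$|T_p|$. As $\chi_1$ does not vanish on a generator of $T_p$
\cite[Proposition~7.5.3]{Ca85}, this generator lies in a defect group.
\end{proof}

Let $J$ be obtained from a base of $\Sigma$ by removing one root~$\alpha_0$.
Let $\kappa(\alpha)$ be the coefficient of $\alpha_0$ in the root~$\alpha$. Let
$\nu$ be the order of the fundamental coweight of $\alpha_0$ modulo the coroot
lattice.

\begin{lem}\label{Examples}
Fix a row of the table below and an integer $a$ as indicated. For infinitely
many $q$ with $(q+1)_p=p^a$, the simply connected group $G$ has a cyclic block
$\bB$ with the given values of $l$ and $A(\bB)$. The seventh column lists the
sizes of all non-empty $\Sigma_j$ with $j\ge1$.
\[
\small
\begin{array}{c|c|c|c|c|c|c|c}
p&G&J&\nu&a&l&|\Sigma_j|&A(\bB)\\ \hline
7&E_7(q)&A_6&2&\ge1&a+1&|\Sigma_a|=42&\{l-1\}\\
7&E_8(q)&A_6A_1&1&\ge1&a+1&|\Sigma_a|=42&\{l-1\}\\
3&E_7(q)&A_3A_2A_1&1&\ge2&a+1&|\Sigma_1|=16,\ |\Sigma_a|=6&\{l-1\}\\
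3&E_7(q)&A_4A_2&2&\ge2&a+1&|\Sigma_1|=10,\ |\Sigma_a|=6&\{1,l-1\}\\
3&{}^2E_6(q)&A_4A_1&3&\ge2&a&|\Sigma_1|=50&\{1\}\\
2&\mathrm{SU}_{2^i}(q),\ i\ge1&A_{2^i-2}&2^i&\ge i+2&a&|\Sigma_i|=2(2^i-1)&\{i\}\\
2&\mathrm{Spin}_7(q)&A_2&2&\ge4&a&|\Sigma_1|=|\Sigma_2|=6&\{1,2\}
\end{array}
\]
\end{lem}
\begin{proof}
Let $w$ be a Coxeter element of the Weyl group of~$J$. In every row, $\bG$ has
an $F$-stable maximal torus $\bT$ with $\tau=-w$. We have $T\cong X/(qw+1)X$
and
\[
|T|=(q+1)\prod\frac{q^m-(-1)^m}{q+1},
\]
with one factor for each component $A_{m-1}$ of~$J$. So $|T_p|=p^l$, with $l$
as listed.

Applying $1-w$ to the fundamental weights shows that $(1-w)X=\ZZ J$. Hence
$T/T^p\cong X/(pX+\ZZ J)$. The group $X/\ZZ J$ has rank one. The order of its
torsion subgroup divides the Cartan determinants of both $\Sigma$ and~$J$, and
one of these is prime to~$p$. Thus $D:=T_p$ is cyclic.

Let $q$ tend to infinity through the primes with $(q+1)_p=p^a$, and let $n$ be
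the rank of~$\bG$. The number of characters of $T$ of $p'$-order is asymptotic
to $q^n/p^l$. A non-trivial element of $N_G(\bT)/T$ fixes only $O(q^{n-1})$
characters, since its fixed point group on $\bT$ has dimension less than $n$
and a bounded number of components. So Lemma~\ref{Regular} provides $\bB$ for
all large~$q$.

Let $\gamma$ be $\nu$ times the fundamental coweight of~$\alpha_0$. This is a
primitive cocharacter fixed by~$w$. So $D_a$ is generated by $\gamma(\zeta)$
with $\zeta$ of order~$p^a$, and
$\alpha(\gamma(\zeta))=\zeta^{\nu\kappa(\alpha)}$. If $\kappa(\alpha)\ne0$, the
$p$-adic valuation $v$ of $\nu\kappa(\alpha)$ is less than $a$ in every row,
and so $\alpha\in\Sigma_v$. In the first two rows $v=0$, as $|\kappa|\le4$. In
the next two rows, the roots with $3\mid\kappa(\alpha)$ form a subsystem
$A_5A_2$ with $36$ roots. Of these, $20$, respectively $26$, have
$\kappa(\alpha)=0$, and the others have $v=1$. In the fifth row, all $72-22$
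roots with $\kappa(\alpha)\ne0$ have $|\kappa(\alpha)|\le2$, so $v=1$. In the
sixth row, $2(2^i-1)$ roots have $|\kappa|=1$, and the others have $\kappa=0$.
In the last row, six roots have $|\kappa|=1$ and six have $|\kappa|=2$.

It remains to consider the roots with $\kappa(\alpha)=0$. Those in a component
$A_{m-1}$ with $p\nmid m$ are trivial on~$t$, by Lemma~\ref{Lattice}(a) with
$\sigma=w$ and $Q=-q$. In the first four rows there is one further component,
of type $A_{p-1}$. If its roots were trivial on $t$ as well, then
$(1-w)X=\ZZ J$ would give $t^{q+1}=1$, contrary to $l=a+1$. So its $p(p-1)$
roots lie in $\Sigma_{l-1}$, by Lemma~\ref{Lattice}(b). The last column now
follows from Theorem~\ref{Dimensions}.
\end{proof}

\begin{rem}
The first row can be checked without Theorem~\ref{Nilpotent}. There $\bC_1$ is
a Levi subgroup of type ${}^2A_6$ and relative rank~$3$, while $\bC_l=\bT$ has
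relative rank~$0$. By \cite[Lemma~2.5.7]{HL2}, the non-exceptional character
$\chi_1$ has opposite signs at generators of $D_1$ and of~$D$. So
$W(\bB)\not\cong k$ by \cite[Theorem~3.4]{HL1}.\hfill$\Box$
\end{rem}

\subsection{The exceptional groups}
Here $G$ is of exceptional type, which includes ${}^3D_4(q)$ and the Suzuki and
Ree groups.

\begin{thm}\label{Exceptional}
Let $p$ be odd, and let $\bB$ be a cyclic block of $\bar G$ with
$W(\bB)\not\cong k$. Then one of the following holds.

{\rm (a)} $p=3$, and $A(\bB)$ is $\{1\}$, $\{l-1\}$ or $\{1,l-1\}$.

{\rm (b)} $p=7$, $G$ is $E_7(q)$ or $E_8(q)$ with $q\equiv-1\pmod7$, and
$A(\bB)=\{l-1\}$.

\noindent Each of these sets occurs for every $l\ge2$.
\end{thm}
\begin{proof}
The last assertion follows from Lemma~\ref{Examples}; for $p=3$ and $l=2$, use
the fifth row.

Let $p=3$. It suffices to show that $\Sigma_j=\emptyset$ for $2\le j\le l-2$.
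Otherwise, choose an $F$-simple factor $\bK$ of $\bC_2$ with a root in
$\Sigma_j$, and let $P$ be as in Lemma~\ref{Centre}. Then $|P|\ge9$. The group
$Z(\bK)$ has no element of order~$9$. Indeed, such an element would require a
component $A_8$ in~$E_8$, and the centre of that subgroup has order~$3$. So the
image of $P$ in $D$ does not contain~$D_2$, that is, $P\le\hat D_1$. This
forces $|Y|=3$, so $\bG$ has type~$E_6$, and $P=\hat D_1$ is an elementary
abelian subgroup of $Z(\bK)^F$ of order~$9$.

Hence $\bK$ has type $A_2^2$ or~$A_2^3$. In the first case, $Z(\bK)$ is the
direct product of two groups of order $3$ which $F$ interchanges, and so
$|Z(\bK)^F|\le3$. In the second case $\bK=\bC_2$, and so $Z(\bK)$
contains~$\hat D_2$, which has an element of order~$9$. Both cases are
impossible.

Let $p\ge5$, so that $y=0$, and let $j\in A(\bB)$. Then $\Sigma_j$ is not
empty. If an $F$-simple factor $\bK$ of $\bC_1$ has a root in $\Sigma_j$, then
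$p$ divides $|Z(\bK)^F|$ by Lemma~\ref{Centre}. As $\bG$ has rank at most~$8$,
the components of $\bK$ have type $A_{p-1}$ and $p\in\{5,7\}$. So $\bG$ has
type $E_n$, and $F$ is a Frobenius morphism. By Lemma~\ref{Orbits}(a), we may
choose $\bK$ such that its roots in $\Sigma_j$ include an odd number of
symmetric orbits.

Let $d$ be the number of components of~$\bK$. On the roots of one component,
$\tau^d$ acts as $\pm w$ for some permutation $w$ of $p$ points. Then $F^d$
acts on $Z(\bK)$ as the $(\pm q^d)$th power map, so $\pm q^d\equiv1\pmod p$. A
symmetric orbit of roots of $\bK$ has length $2m$ with $d\mid m$. By
Lemma~\ref{Orbits}(b), $-1$ is thus a power of $q^d$ modulo~$p$. Hence the sign
is negative and $q^d\equiv-1\pmod p$. In particular $2d/e$ is an odd integer.
Let $2s$ be the number of roots in $\Sigma_j$ of one component of~$\bK$. By
Lemma~\ref{Orbits}(c), $2ds/e$ is odd, and so $s$ is odd.

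Suppose that $w$ has $c$ cycles. A primitive $e$th root of unity has $d$th
power $-1$, so it is an eigenvalue of $\tau$ with multiplicity at least $c-1$.
As $T_p$ is cyclic and $p\mid\phi_e(q)$, fact (T) gives $c\le2$. We apply
Lemma~\ref{Lattice} with $\sigma=w$ and $Q=-q^d$.

If $w$ has two cycles, of lengths $n_1$ and~$n_2$, then $w$ has $p'$-order. So
the roots within a cycle are trivial on~$t$, and the remaining $2n_1n_2$ roots
take the same value on $t$ up to inversion. Then $s=n_1n_2$, which is even
because $n_1+n_2=p$. Therefore $w$ is a $p$-cycle. This gives $j=l-1$ and
$s=p(p-1)/2$. As $s$ is odd, $p=7$. Then $d=1$, so $q\equiv-1\pmod 7$, and
$\bG$ has type $E_7$ or~$E_8$.
\end{proof}

By \cite[Theorem~1.2]{HL3}, all these modules also arise from central quotients
of special unitary groups. So the exceptional groups add no isomorphism type to
the list obtained there.

\subsection{The prime $2$}
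Here $\bG$ is of arbitrary type and $r$ is odd.

\begin{thm}\label{Two}
Let $p=2$, and let $\bB$ be a cyclic block of $\bar G$ with
$W(\bB)\not\cong k$. Then either $A(\bB)=\{j\}$ with $1\le j\le l-2$, or
$A(\bB)=\{1,2\}$ and $l\ge4$. Each of these possibilities occurs.
\end{thm}
\begin{proof}
Existence follows from the last two rows of Lemma~\ref{Examples}. The Ree
groups ${}^2G_2$ have elementary abelian Sylow $2$-subgroups, so we may assume
that $F$ is a Frobenius morphism. Suppose that $|A(\bB)|\ge2$. Then
$8\mid q+1$ by Theorem~\ref{Dimensions}(b).

Write $\tau=\tau_2\tau'$, where $\tau_2$ is the $2$-part and $\tau'$ the odd
part of~$\tau$. By Lemma~\ref{Lattice}(a), $(\tau'\alpha)(t)=\alpha(t)$ for all
roots~$\alpha$. Consider the $\tau'$-stable root subsystem
\[
\Gamma:=\{\,\alpha\in\Sigma\mid\tau_2\alpha=-\alpha\,\}.
\]
Let $j\in A(\bB)$. By Lemma~\ref{Orbits}, some $\alpha\in\Sigma_j$ satisfies
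$\tau^m\alpha=-\alpha$ with $q^m\equiv-1\pmod4$. Then $m$ is odd, and $\tau_2$
is an odd power of~$\tau^m$. Thus $\alpha\in\Gamma$. So $\Gamma$ meets
$\Sigma_j$ for every $j\in A(\bB)$.

Let $\mu$ be the multiplicity of $-1$ as an eigenvalue of~$\tau$. Suppose first
that $\mu\ge2$. As $T_2/Y_2$ is cyclic, (T) shows that $Y$ has an element of
order~$8$. So $G=\mathrm{SU}_n(q)$ with $n$ even. Then $Y$ is cyclic, and hence
$\mu=2$. Thus $\tau=-w$ for a permutation $w$ with three cycles, at most two of
which have odd length. The set $\Gamma$ consists of the roots
$\epsilon_i-\epsilon_{i'}$ with $i$ and $i'$ in cycles of odd length. By
Lemma~\ref{Lattice}(a), those within one cycle are trivial on~$t$, and the
others take the same value on $t$ up to inversion. So $\Gamma$ meets at most
one~$\Sigma_j$, a contradiction.

Hence $\mu\le1$, and the fixed space of $\tau'$ on the span of $\Gamma$ has
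dimension at most one. If $\alpha\in\Gamma$ and $\alpha(t)\ne1$, the
$\tau'$-orbit of $\alpha$ has non-zero sum by Lemma~\ref{Lattice}(a). So all
such roots lie in a single $\tau'$-orbit of irreducible components of~$\Gamma$.
Let $\Gamma_0$ be a component in this orbit, and let $v$ generate its
stabilizer in $\langle\tau'\rangle$. Then $\Gamma_0$ meets $\Sigma_j$ for every
$j\in A(\bB)$, and the fixed space of $v$ on the span of $\Gamma_0$ is a line.

As $v$ has odd order, $\Gamma_0$ has odd rank. In particular $\Gamma_0$ is not
of type $D_4$, and so $v$ acts as an element of the Weyl group of~$\Gamma_0$.
Choose a base of $\Gamma_0$ for which a non-zero fixed vector of $v$ is
dominant. Then $v$ lies in the Weyl group of a subset $J$ obtained by removing
one simple root~$\alpha_0$, and $v$ fixes no non-zero vector in the span
of~$J$. By Lemma~\ref{Lattice}(a), the roots in $J$ are trivial on~$t$. With
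$\kappa(\alpha)$ the coefficient of $\alpha_0$ in~$\alpha$, we obtain
\begin{equation}\label{Powers}
\alpha(t)=\alpha_0(t)^{\kappa(\alpha)}\qquad(\alpha\in\Gamma_0).
\end{equation}

The Weyl group of each component of $J$ contains an element of odd order
without non-zero fixed vectors. So these components have even rank. They are
not of type $B$, $C$ or~$D$, since a signed permutation without non-zero fixed
vectors has even order. Consequently, if $\Gamma_0$ has type $B_n$, $C_n$ or
$D_n$, then $J$ has type $A_{n-1}$. If $\Gamma_0$ has type~$E_7$, then $J$ has
type $E_6$, $A_6$ or $A_4A_2$. It follows that $|\kappa|\le1$ in types $A$, $C$
and~$D$, and that $|\kappa|\le3$ in types $B$ and~$E_7$.

As $|A(\bB)|\ge2$, equation~(\ref{Powers}) shows that $\Gamma_0$ has type $B_n$
with $n\ge3$ or type~$E_7$. It also shows that $A(\bB)=\{j,j+1\}$, where
$\alpha_0\in\Sigma_j$, and that $\Gamma_0$ consists of roots of~$\bC_j$. Let
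$\bK$ be the $F$-simple factor of $\bC_j$ containing these roots. An
irreducible root system containing $\Gamma_0$ has two root lengths or is of
type $E_7$ or~$E_8$. Hence $y\le1$, and $Z(\bK)$ has exponent at most~$2$. By
Lemma~\ref{Centre} with $i=j$, we get $\min\{j,\,l-j-1\}\le1$. Since
$j+1\in\Lambda$, we have $l-j-1\ge2$. Therefore $j=1$.
\end{proof}

\end{document}
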